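\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rg}{\mathrm{g}}
\newcommand{\ru}{\mathrm{u}}
\newcommand{\rw}{\mathrm{w}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bd}{\boldsymbol{\partial}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\ad}{\mathrm{ad}}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
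\numberwithin{equation}{section}

\title{{\bf Triangles and the QED Representation\\ of the Net of Causal Loops}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ciolli, Ruzzi and Vasselli showed that a quantum electromagnetic field, free or not, represents the net of causal loops on Minkowski space-time, and that the resulting connection systems are gauge equivalent to the one given by the potential. We give a short, self-contained proof under the same hypotheses. Its main point is that the boundaries of triangles freely generate the group of loops, and that a loop localized in a double cone is a product of triangles localized there. The representation is then defined on generators, by sending each triangle to the exponential of the flux through it.
\end{abstract}

\tableofcontents

\section{Introduction}

In a gauge theory the natural observables are attached to closed paths. Algebraic Quantum Field Theory (AQFT) organizes observables into nets of local $\rC^*$-algebras \cite{Haa}, so one may ask for a net generated by loops, and for the way a given field represents it.

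For electrodynamics, Roberts proposed to approach local gauge invariance through the cohomology of the field strength \cite{Rob}. Following this line, Ciolli, Ruzzi and Vasselli introduced the \emph{net of causal loops} \cite{CRV1}. In \cite{CRV2} they proved that the electromagnetic field $F_{\mu\nu}$ induces a covariant representation of this net, and that the associated connection systems agree, up to local gauge transformations, with the exponentiated line integrals of a family of potentials. These are Theorems 4.6 and 4.8 of that paper\footnote{The numbering refers to arXiv:1305.7059.}. Later work with Buchholz \cite{BCRV} studies a different universal algebra, whose generators are labelled by co-closed test forms. We know of no proof of the two theorems other than the original one.\smallskip

That proof has an analytic and a combinatorial half. The first develops a calculus of smeared singular simplices, with surface integrals, primitives and line integrals, and their transformation laws. The second establishes correspondences between representations, connection systems and 2-cochains.

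The present paper starts instead from a property of the group of loops: \emph{it is free on the boundaries of triangles, and the expansion in this basis respects localization} (Lemmas \ref{basis} and \ref{convex}). To represent the net it is therefore enough to assign a unitary to each triangle, with the obvious symmetry and commutation properties. On the analytic side, only the flux through a flat triangle is needed. Stokes' theorem is used once, on a tetrahedron, and the covariance of the potential need not be computed.\smallskip

The flux cochain, the subdivision of a loop into a fan of triangles, the tetrahedron argument and the gauge transformations are taken from \cite{CRV1,CRV2}. Lemma \ref{pot} is the case of a segment of \cite[Proposition 3.11]{CRV2}, and expresses a familiar property of the Fock--Schwinger gauge. For a single base point, the triangles are the usual basis given by a spanning tree of a graph, and our cancellation argument is of Nielsen's type \cite[Chapter I]{LS}. Lemma \ref{convex} is an elementary relative of the Titchmarsh--Lions theorem on supports \cite[Section 4.3]{Hor}. What we add is the use of one basis for all base points at once, compatible with localization. No result of \cite{CRV1,CRV2} is assumed.

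Section \ref{A} fixes the setting and Section \ref{B} treats the flux. Section \ref{C} describes the basis and proves the two results, Theorems \ref{main1} and \ref{main2}.

\section{Preliminaries}
\label{A}

In this section we recall the hypotheses on the field and the definitions of \cite{CRV2}. We write $X\perp Y$ when the sets $X,Y\subseteq\bR^4$ are spacelike separated. Double cones, denoted by $o$, are bounded and convex. The linear part of $P\in\sP^\uparrow_+$ is denoted by $L$. For $f\in\cS(\bR^4)$ we put $f_x:=f(\,\cdot-x)$. Test functions are real.

\subsection{The field}

We are given a unitary representation $U$ of $\sP^\uparrow_+$ on a Hilbert space $\cH$, and antisymmetric operator valued tempered distributions $F_{\mu\nu}$ on a dense domain $\cD$, invariant under $U$ and under the field. For an antisymmetric tensor $\tau$ with components in $\cS(\bR^4)$ we set
\[
F(\tau):=\tfrac12 F_{\mu\nu}(\tau^{\mu\nu})\ ,\qquad
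(P_*\tau)^{\alpha\beta}:={L^\alpha}_\mu {L^\beta}_\nu\,\tau^{\mu\nu}\circ P^{-1}\ .
\]
Among the assumptions of \cite{CRV2} we use only the following.
\begin{itemize}
\item \emph{Self-adjointness.} The operators $F_{\mu\nu}(f)$ and $F(\tau)$ are essentially self-adjoint on $\cD$. Exponentials refer to their closures, and $W(\tau):=\exp(iF(\tau))$.
\item \emph{Covariance.} $U(P)F(\tau)U(P)^*=F(P_*\tau)$.
\item \emph{Strong causality.} $\exp(iF_{\mu\nu}(f))$ and $\exp(iF_{\alpha\beta}(f'))$ commute if $\supp f\perp\supp f'$.
\item \emph{First Maxwell equation.} $\partial_\rho F_{\mu\nu}+\partial_\mu F_{\nu\rho}+\partial_\nu F_{\rho\mu}=0$.
\end{itemize}
No condition is placed on the current $\partial^\mu F_{\mu\nu}$.

\subsection{Simplices, loops and the net}

\paragraph{Simplices.} A \emph{vertex} is a point $x\in\bR^4$ together with a smearing function $f\in\cS(\bR^4)$. We use the same letter for a vertex and for its point. An \emph{edge} is an ordered pair, and a \emph{triangle} an ordered triple, of vertices with a common $f$. The edge from $x$ to $y$ is written $e_{yx}$, and its \emph{opposite} is $\bar e_{yx}:=e_{xy}$. The opposite of $c=(a,x,y)$ is $\bar c:=(a,y,x)$. An edge or triangle is \emph{degenerate} if two of its vertices coincide. The Poincar\'e group acts on vertices by $(x,f)\mapsto(Px,f\circ L^{-1})$.

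Let $\Delta_2:=\{t_1,t_2\geq0,\ t_1+t_2\leq1\}$ and $(\xi\wedge\eta)^{\mu\nu}:=\xi^\mu\eta^\nu-\xi^\nu\eta^\mu$. To $b=e_{yx}$ and $c=(a,x,y)$ there correspond the test tensors
\begin{equation}
\label{tau}
\tau_b:=(y-x)\int_0^1 f_{x+t(y-x)}\,dt\ ,\qquad
\tau_c:=(x-a)\wedge(y-a)\int_{\Delta_2}f_{\sigma_c(t)}\,d^2t\ ,
\end{equation}
where $\sigma_c(t):=a+t_1(x-a)+t_2(y-a)$ and the integrals converge in $\cS(\bR^4)$. The \emph{supports} are $|x|:=\supp f_x$, $|b|:=\supp\tau_b$ and $|c|:=\supp\tau_c$. For a chain $k=\sum m_ic_i$ of triangles we put $\tau_k:=\sum m_i\tau_{c_i}$ and $|k|:=\supp\tau_k$.

\paragraph{The net of causal loops.} Let $\rF$ be the group generated by the edges, with relations $b\bar b=1$ and $e_{xx}=1$. It is free, so each element is represented by a unique \emph{reduced} word, one with no degenerate letter and no adjacent opposite letters. The support $|w|$ of $w\in\rF$ is the union of the supports of the letters of this word. A \emph{path} from $x_0$ to $x_n$ is a word $e_{x_nx_{n-1}}\cdots e_{x_1x_0}$, and it is a \emph{loop over $a$} if $x_0=x_n=a$. For instance, the \emph{path-boundary} of $c=(a,x,y)$ is the loop
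\[
\bd c:=e_{ay}\,e_{yx}\,e_{xa}\ .
\]
The \emph{group of loops} $\rL$ is the subgroup of $\rF$ generated by all loops, over all vertices, and $\rL_o:=\{w\in\rL : |w|\subseteq o\}$. The \emph{group of causal loops} $\widehat\rL$ is the quotient of $\rL$ by the relations
\begin{equation}
\label{rel}
ww'=w'w\ ,\qquad w\in\rL_o\ ,\ w'\in\rL_{o'}\ ,\ o\perp o'\ .
\end{equation}
The \emph{net of causal loops} assigns to $o$ the subalgebra $\cA_o$ generated by $\rL_o$ in the full group $\rC^*$-algebra $\rC^*\widehat\rL$. The action of $\sP^\uparrow_+$ on edges induces automorphisms $\alpha_P$ of $\rC^*\widehat\rL$. A \emph{covariant representation} of the net is a pair $(\pi,U)$, where $\pi$ represents $\rC^*\widehat\rL$ and $\ad_{U(P)}\circ\pi=\pi\circ\alpha_P$.

\subsection{Cochains and connection systems}

A \emph{causal and covariant 2-cochain} $(\rw,U)$ assigns a unitary $\rw(c)$ to each triangle, in such a way that
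\begin{itemize}
\item[(a)] $\rw(\bar c)=\rw(c)^*$, and $\rw(c)=1$ for degenerate $c$;
\item[(b)] $[\rw(c),\rw(c')]=0$ when $|c|\perp|c'|$;
\item[(c)] $\ad_{U(P)}\rw(c)=\rw(Pc)$.
\end{itemize}

A \emph{connection system} $\ru$ assigns a unitary $\ru_a(b)$ to each vertex $a$, the \emph{pole}, and each edge $b$ with the same smearing function. One requires $\ru_a(\bar b)=\ru_a(b)^*$ and $\ru_a(e_{xx})=1$, and extends $\ru_a$ multiplicatively to paths. The system is \emph{covariant} if $\ad_{U(P)}\ru_a(b)=\ru_{Pa}(Pb)$. It is \emph{causal} if $\ru_a(p)$ and $\ru_{a'}(p')$ commute whenever $p\in\rL_o$ and $p'\in\rL_{o'}$ are loops over $a$ and $a'$, with $o\perp o'$.

A \emph{gauge transformation} is a family of unitaries $\rg_a(x)$ such that $\ad_{U(P)}\rg_a(x)=\rg_{Pa}(Px)$ and each $\rg_a(a)$ normalizes the represented local algebras. In this paper $\rg_a(a)$ is always a scalar, so the last condition is automatic. The transformation sends $\ru$ to the equivalent system
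\[
\ru^\rg_a(e_{yx}):=\rg_a(y)\,\ru_a(e_{yx})\,\rg_a(x)^*\ .
\]

Finally, a \emph{covariant path-frame system} $\cP$ selects a path $p_{ax}$ from $x$ to $a$ for any two vertices with the same smearing function, with $p_{aa}=e_{aa}$ and $Pp_{ax}=p_{Pa\,Px}$. The \emph{Euclidean} system $\cE$ is the choice $p_{ax}=e_{ax}$.

\section{Triangles, fluxes and the potential}
\label{B}

We now collect three facts about the flux $F(\tau_c)$ through a triangle. They concern causality, Stokes' theorem and the potential, in this order.

\begin{lemma}
\label{loc}
If $\supp\tau\perp\supp\tau'$, then $W(\tau)$ and $W(\tau')$ commute.
\end{lemma}
\begin{proof}
Let $B_1,\dots,B_6$ be the closures of the six operators $F_{\mu\nu}(\tau^{\mu\nu})$, $\mu<\nu$ (no sum). Their sum $B$, defined on the intersection of their domains, is a symmetric extension of $F(\tau)$, so it has the same self-adjoint closure. A unitary $V$ commuting with all the $e^{isB_j}$, $s\in\bR$, satisfies $VBV^*=B$, and hence commutes with $W(\tau)$. By strong causality this applies to $V=e^{isB'_k}$, where the $B'_k$ are defined from $\tau'$. We conclude by applying the same observation to $\tau'$, with $V=W(\tau)$.
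\end{proof}

\paragraph{The tetrahedron.} Given a triangle $c=(x,y,z)$ and a vertex $a$ with the same smearing function, the cone from $a$ over the boundary of $c$ is the chain
\[
h^a(\partial c):=(a,y,z)-(a,x,z)+(a,x,y)\ .
\]

\begin{lemma}
\label{stokes}
$F(\tau_c)=F(\tau_{h^a(\partial c)})$ on $\cD$.
\end{lemma}
\begin{proof}
For $\phi,\psi\in\cD$, the 2-form $\omega(u):=\frac12(\phi,F_{\mu\nu}(f_u)\psi)\,du^\mu\wedge du^\nu$ is smooth, and it is closed by the first Maxwell equation. By (\ref{tau}), its integral over any triangle $c'$ with smearing function $f$ is $(\phi,F(\tau_{c'})\psi)$. The chain $c-h^a(\partial c)$ is the boundary of the affine 3-simplex $(a,x,y,z)$, so Stokes' theorem gives the claim.
\end{proof}

\paragraph{The potential.} The potential with pole $a$ is
\[
A^a_\nu(u,f):=F_{\mu\nu}\Big((u-a)^\mu\int_0^1 f_{a+t(u-a)}\,t\,dt\Big)\ ,\qquad u\in\bR^4\ .
\]
Its integral along the edge $e_{yx}$, parametrized by $r(s)=x+s(y-x)$, is the operator\footnote{This is the line integral of \cite{CRV2}. The order of the indices in $A^a_\nu$ is the one that matches it.}
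\[
A^a\langle e_{yx}\rangle:=F_{\mu\nu}(\kappa^{\mu\nu})\ ,\qquad
\kappa^{\mu\nu}:=\int_0^1\!\!\int_0^1 (r(s)-a)^\mu(y-x)^\nu f_{a+t(r(s)-a)}\,t\,dt\,ds\ .
\]

\begin{lemma}
\label{pot}
$A^a\langle e_{yx}\rangle=F(\tau_{(a,x,y)})$.
\end{lemma}
\begin{proof}
Put $c=(a,x,y)$. For every $s$ we have $(r(s)-a)\wedge(y-x)=(x-a)\wedge(y-a)$. The substitution $(t_1,t_2)=(t(1-s),ts)$ maps the unit square onto $\Delta_2$, with $d^2t=t\,dt\,ds$ and $a+t(r(s)-a)=\sigma_c(t_1,t_2)$. Thus $\kappa^{\mu\nu}-\kappa^{\nu\mu}=\tau_c^{\mu\nu}$, and the claim follows because $F_{\mu\nu}$ is antisymmetric.
\end{proof}

Together, the last two lemmas say that the circulation of $A^a$ around any triangle equals the flux through it. In other words, $A^a$ is a primitive of the smeared field.

\section{Representations defined on triangles}
\label{C}

In this section we first exhibit a basis of the group of loops and determine how it is localized. We then evaluate the field on this basis, and read off the connection systems.

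\subsection{A basis for the group of loops}

In $\rF$ we have $\bd\bar c=(\bd c)^{-1}$, and $\bd c=1$ for degenerate $c$. The next lemma shows that the path-boundaries satisfy no other relation.

\begin{lemma}
\label{basis}
The group $\rL$ is freely generated by the $\bd c$, where $c$ runs over one triangle from each pair $\{c,\bar c\}$ of non-degenerate triangles. Moreover, suppose that
\begin{equation}
\label{nf}
w=\bd c_n\cdots\bd c_1\ ,\qquad c_i\ \text{non-degenerate}\ ,\quad c_{i+1}\neq\bar c_i\ .
\end{equation}
Then every vertex of every $c_i$ is an endpoint of a letter of the reduced word of $w$.
\end{lemma}
\begin{proof}
The path-boundaries generate $\rL$, since for a loop over $a=x_0=x_n$ we have the telescoping identity
\begin{equation}
\label{fan}
e_{x_nx_{n-1}}\cdots e_{x_1x_0}=\bd(a,x_{n-1},x_n)\cdots\bd(a,x_0,x_1)\ .
\end{equation}
Now write $c_i=(a_i,x_i,y_i)$ in (\ref{nf}) and expand $w$ into $3n$ letters. Within one triangle no two letters are opposite. At the junction
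\[
\cdots\ e_{y_{i+1}x_{i+1}}\,e_{x_{i+1}a_{i+1}}\ \big|\ e_{a_iy_i}\,e_{y_ix_i}\ \cdots
\]
the two inner letters are opposite exactly when $a_{i+1}=a_i$ and $x_{i+1}=y_i$. Delete all such pairs. The letters which thereby become adjacent are opposite only if also $y_{i+1}=x_i$, that is, $c_{i+1}=\bar c_i$, which is excluded. So the remaining word is reduced.

This word contains every middle letter $e_{y_ix_i}$. Hence $w\neq1$ for $n\geq1$, which proves freeness, and all the $x_i,y_i$ are endpoints of its letters. As for $a_i$, let $j\leq i$ be the least index with $a_j=a_i$. The letter $e_{x_ja_j}$ has not been deleted, and it has $a_i$ as an endpoint.
\end{proof}

\paragraph{Localization.} The support of an edge is defined through an integral, in which cancellations may occur. They are harmless when we localize in a convex set.

\begin{lemma}
\label{convex}
If $b=e_{yx}$ is non-degenerate and $|b|\subseteq o$, then $|x|\cup|y|\subseteq o$.
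\end{lemma}
\begin{proof}
Let $v:=y-x\neq0$, and let $C\subseteq o$ be the convex hull of $|b|$, a compact set. By (\ref{tau}) we have $\partial_\mu\tau_b^\mu=f_x-f_y$. Therefore
\[
f_x(u)=f_y(u)=f_x(u-v)\ ,\qquad u\notin C\ .
\]
If $u\notin C$, then by convexity one of the two half-lines $u\pm\bR_{\geq0}\,v$ misses $C$. Along that half-line $f_x(u\pm kv)$ does not depend on $k=0,1,2,\dots$, and it tends to $0$. Thus $f_x(u)=f_y(u)=0$, and so $|x|\cup|y|\subseteq C$.
\end{proof}

\begin{proposition}
\label{ext}
Let $(\rw,U)$ be a causal and covariant 2-cochain. Then there is a unique covariant representation $(\pi,U)$ of the net of causal loops such that $\pi(\bd c)=\rw(c)$ for every triangle $c$.
\end{proposition}
\begin{proof}
By (a) and Lemma \ref{basis}, the assignment $\bd c\mapsto\rw(c)$ extends uniquely to a unitary representation $\lambda$ of $\rL$.

Let $w\in\rL_o$, and write it in the form (\ref{nf}). By Lemmas \ref{basis} and \ref{convex}, each vertex $x$ of each $c_i$ satisfies $x+\supp f\subseteq o$, where $f$ is the smearing function of $c_i$. Since $o$ is convex,
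\[
|c_i|\subseteq\sigma_{c_i}(\Delta_2)+\supp f\subseteq o\ .
\]
So $\lambda(w)$ is a product of unitaries $\rw(c)$ with $|c|\subseteq o$. By (b), $\lambda$ respects the relations (\ref{rel}), and hence defines a representation $\pi$ of $\rC^*\widehat\rL$. Covariance holds on the generators, by (c) and $P\bd c=\bd Pc$, and therefore on the whole algebra.
\end{proof}

\subsection{The representation given by the field}

We define the \emph{electromagnetic 2-cochain} by
\[
\rw^{em}(c):=W(\tau_c)\ .
\]

\begin{theorem}
\label{main1}
$(\rw^{em},U)$ is a causal and covariant 2-cochain, and there is a unique covariant representation $(\pi^{em},U)$ of the net of causal loops with $\pi^{em}(\bd c)=\rw^{em}(c)$. Furthermore, for triangles $c,c'$ and vertices $a,a'$ having the smearing functions of $c,c'$ respectively,
\begin{equation}
\label{link}
|h^a(\partial c)|\perp|h^{a'}(\partial c')|\quad\Longrightarrow\quad[\rw^{em}(c),\rw^{em}(c')]=0\ .
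\end{equation}
\end{theorem}
\begin{proof}
From (\ref{tau}) we read that $\tau_{\bar c}=-\tau_c$, that $\tau_c=0$ for degenerate $c$, and that $\tau_{Pc}=P_*\tau_c$. This gives (a) and (c), while (b) is Lemma \ref{loc}. Proposition \ref{ext} then yields $\pi^{em}$. Finally, $\rw^{em}(c)=W(\tau_{h^a(\partial c)})$ by Lemma \ref{stokes}, so (\ref{link}) is again Lemma \ref{loc}.
\end{proof}

Let $\lambda^{em}$ be the corresponding representation of $\rL$. By (\ref{fan}), its value on a loop over $a$ is the ordered product of the unitaries $\rw^{em}(a,x_{i-1},x_i)$. It is thus the representation considered in \cite{CRV2}.

\paragraph{Connection systems and gauge transformations.} For a covariant path-frame system $\cP$ we set
\[
(\ru^{em}_{\cP})_a(e_{yx}):=\lambda^{em}(p_{ay}\,e_{yx}\,\bar p_{ax})\ ,\qquad
\ru^{pot}_a(e_{yx}):=\exp\big(iA^a\langle e_{yx}\rangle\big)\ ,
\]
where $\bar p_{ax}$ is the path $p_{ax}$ traversed backwards.

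\begin{theorem}
\label{main2}
For every covariant path-frame system $\cP$, the family $\ru^{em}_\cP$ is a causal and covariant connection system, and
\[
(\ru^{em}_\cP,U)\ \cong\ (\ru^{em}_\cE,U)\ =\ (\ru^{pot},U)\ .
\]
The equivalence is given by the gauge transformation $\rg_a(x):=\lambda^{em}(p_{ax}\,e_{xa})$.
\end{theorem}
\begin{proof}
Since $\lambda^{em}$ is a homomorphism, $\ru^{em}_\cP$ is a connection system. On a loop $p$ over $a$ the paths of the frame cancel, leaving $(\ru^{em}_\cP)_a(p)=\lambda^{em}(p)$. Causality follows from Theorem \ref{main1}. The covariance of $\ru^{em}_\cP$ and of $\rg$ follows from that of $\lambda^{em}$ and $\cP$. As $\rg_a(a)=1$, the family $\rg$ is a gauge transformation.

Applying $\lambda^{em}$ to the identity
\[
p_{ay}\,e_{yx}\,\bar p_{ax}=(p_{ay}\,e_{ya})\ \bd(a,x,y)\ (p_{ax}\,e_{xa})^{-1}
\]
we obtain $\ru^{em}_\cP=(\ru^{em}_\cE)^\rg$, where $(\ru^{em}_\cE)_a(e_{yx})=\rw^{em}(a,x,y)$. By Lemma \ref{pot}, this last unitary is $\ru^{pot}_a(e_{yx})$.
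\end{proof}

\begin{remark}
We add two consequences.
\begin{enumerate}
\item \emph{Gauge transformations of the potential are gauge transformations of $\ru^{pot}$.} Let $\chi^a$, $a\in\bR^4$, be real $C^2$ functions with bounded gradient, covariant in the sense that $\chi^{Pa}\circ P=\chi^a$. Replacing $A^a_\nu(u,f)$ by $A^a_\nu(u,f)+\partial_\nu(\chi^a*f)(u)$ adds $(\chi^a*f)(y)-(\chi^a*f)(x)$ to $A^a\langle e_{yx}\rangle$. So $\ru^{pot}$ is transformed by $\rg_a(x):=\exp(i(\chi^a*f)(x))$. This family is covariant, because $\chi^{Pa}*(f\circ L^{-1})=(\chi^a*f)\circ P^{-1}$. Being scalar, it fixes the local algebras pointwise.
\item \emph{The group $\widehat\rL$ is a right-angled Artin group.} By Lemmas \ref{basis} and \ref{convex} and convexity, $\rL_o$ is generated by the basis elements whose three vertices are supported in $o$. So $\widehat\rL$ is presented by the basis of Lemma \ref{basis}, with the sole relations that two triangles commute when their vertices are supported in $o$ and $o'$ respectively, for some $o\perp o'$.
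\end{enumerate}
\end{remark}

\section{Concluding remarks}

The two theorems have been obtained without integration over curved simplices, without the Poincar\'e lemma, and without passing back and forth between representations, connection systems and cochains. These topics are developed in \cite{CRV2} for their own sake as well, and we have not revisited them.

The argument also supplies three verifications left implicit there. Lemma \ref{basis} shows that formulas given for loops over each separate vertex fit together into one representation of $\rL$. Lemma \ref{convex} passes from the supports of edges to those of triangles. Lemma \ref{loc} extends strong causality from the components of the field to its contractions.

Finally, the proof shows where the field equations matter. The existence of $\pi^{em}$ and the gauge equivalence of Theorem \ref{main2} hold for any antisymmetric tensor field satisfying self-adjointness, covariance and strong causality. The first Maxwell equation enters only through Lemma \ref{stokes}, which gives the refined causality (\ref{link}) and makes $A^a$ a primitive of the field.

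\end{document}
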